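\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\lie}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{}{}{\bfseries}{.--}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
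\newtheorem{problem}[theorem]{Problem}
\newcommand{\num}{\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem}\hspace{1em}}

\title{The annihilator of the invariants\\ for symmetric spaces of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the involutions of $\fsl_n$ for which the adjoint vector fields
generate all the differential operators that kill the invariants of the isotropy
representation. The only exceptions are the involutions of signature $(p,q)$ with
$p<q\le 2p$. We also show that, for representations of reductive groups, this
property is independent of Dixmier's property for vector fields, which answers a
question of Panyushev.
\end{abstract}

\section*{Introduction}

This paper is about the left ideal $\K\subset\D$ of the differential operators
which kill all the invariant polynomials of a connected complex reductive group
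$G$ acting linearly on a vector space $V$. Here $\D$ is the Weyl algebra of $V$.

The ideal $\K$ contains the vector fields $\tau(\g)$ given by the Lie algebra of
$G$, and the problem is to decide whether they generate it. We solve this problem
for the symmetric spaces of $\SL_n$ (see theorem \ref{main}, corollary
\ref{typeA} and proposition \ref{noD}):

\medskip\noindent
{\bf (A)} Let $\fsl_n=\g\oplus V$ be the decomposition defined by an involution.
\begin{enumerate}
\item The equality $\K=\D\tau(\g)$ fails if
$\g=\mathfrak s(\gl_p\times\gl_q)$ with $p<q\le 2p$, and it holds in all the other
cases.
\item If $\g=\mathfrak s(\gl_p\times\gl_q)$ with $q>2p$, the equality holds even
though $\K$ contains vector fields which are not in $\CC[V]\tau(\g)$.
\end{enumerate}

When $\K=\D\tau(\g)$, every differential equation satisfied by the invariant
polynomials is also satisfied by all the locally invariant distributions on any
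real form of $V$.

\medskip
In \cite{Dix}, Dixmier proved for the adjoint representation that the vector
fields in $\K$ belong to $\CC[V]\tau(\g)$, and he raised the problem for operators
of higher order. In \cite{LS96}, Levasseur and Stafford proved that
$\K=\D\tau(\g)$ for the adjoint representation. In \cite{LS99} they extended this
to the symmetric pairs which are nice in the sense of Sekiguchi, among them
$(\fsl_n,\mathfrak{so}_n)$ and the pairs of signature $(p,p)$.

In \cite{BLNS}, Bellamy, Levasseur, Nevins and Stafford proved the equality of the
$G$-invariant parts of the two ideals whenever the algebra of radial parts is
simple. For $\fsl_n$ this adds the symplectic involutions. The results just quoted
do not reach the signatures $(p,q)$ with $p\ne q$. In those cases the commuting
variety is reducible \cite{PY}, and the principal symbols of $\tau(\g)$ do not
generate the graded ideal of $\K$.

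The statement for vector fields was studied for symmetric pairs by Levasseur and
Ushirobira \cite{LU}, and for general representations by Panyushev. In
\cite[\S 6]{Pan}, Panyushev asked whether it is related to the statement for all
differential operators, at least for symmetric pairs. Part 2 of {\bf (A)} shows
that the second does not imply the first, even for symmetric pairs. Example
\ref{converse} is a representation for which the first holds and the second
fails.

\medskip
For $q>2p$ we derive {\bf (A)} from a result on twisted systems in signature
$(p,p)$ (see theorem \ref{pure}):

\medskip\noindent
{\bf (B)} Let $c$ be an integer. On the space of pairs $(x,x')$ of $p\times p$
matrices, consider the system of equations which says that a function transforms
under $\GL_p\times\GL_p$ like $(\det x)^{-c}$. Every non-zero submodule of the
corresponding $\D$-module has dimension $2p^2+p$.

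\medskip
Section 1 restates the problem in terms of dimensions of submodules, which allows
us to make Fourier transforms. Section 2 deals with semi-invariant systems on
rectangular matrices, and section 3 proves {\bf (B)}. These two are combined in
section 4 to give {\bf (A)}. Section 5 contains examples and the questions that we
leave open. In particular, we do not treat symmetric pairs of types other than A.

\section{Vector fields and operators which kill the invariants}

\num All $\D$-modules are algebraic left modules. We use \cite{HTT} for
Kashiwara's equivalence and the other standard facts. The dimension $d(F)$ of a
coherent module $F$ is that of its characteristic variety. Over a Weyl algebra it
equals the Gelfand--Kirillov dimension, so it is not changed by a Fourier
transform in some or all of the variables.

A module is \emph{pure} of dimension $d$ if all its non-zero coherent submodules
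have dimension $d$. The restriction of such a module to an open set is zero or
pure of dimension $d$. This follows from the theorem of Kashiwara and Gabber that
the characteristic variety of a pure module is equidimensional
(\cite[\S 2.4]{Kas}, \cite[App.~IV]{Bj}).

We write $P\mapsto P^t$ for the anti-automorphism of a Weyl algebra which fixes
the coordinates and changes the sign of the partial derivatives. For a
representation $V$ of $G$ we put
$$\OO=\CC[V],\qquad \K=\{P\in\D\mid P(\OO^G)=0\},\qquad M(V)=\D/\D\tau(\g).$$
Torsion always means torsion over the ring of functions.

\begin{definition}
The representation $V$ has property [D] if every polynomial vector field in $\K$
belongs to $\OO\tau(\g)$. It has property [LS] if $\K=\D\tau(\g)$.
\end{definition}

The next two lemmas are standard (cf.\ \cite{LS96,LS99}).

\begin{lemma}\label{equiv}
Let $V$ be the isotropy representation of a symmetric pair of rank $r$.
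\begin{enumerate}
\item The set of common zeros in $T^*V$ of the symbols of $\tau(\g)$ has dimension
$\dim V+r$.
\item The following are equivalent: $V$ has [LS]; $M(V)$ is torsion-free; $M(V)$
is pure of dimension $\dim V+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{KR}, each fibre of the quotient map $\pi:V\to Y=\CC^r$ is a finite union
of orbits. Moreover there is a hypersurface $Y'\subset Y$ over whose complement
$\pi$ is smooth and its fibres are orbits. Put $V^\circ=V\setminus\pi^{-1}(Y')$.
Over a fibre of $\pi$, the set in 1 is a finite union of conormal bundles. So its
part over $V^\circ$ has dimension $\dim V+r$, and the rest has smaller dimension.

On $V^\circ$ the fields $\tau(\g)$ generate the relative tangent sheaf, and so
$M(V)=\pi^*\D_Y$ there. No non-zero section of $\pi^*\D_Y$ kills $\CC[Y]$. Hence
$\K/\D\tau(\g)$ is supported on $\pi^{-1}(Y')$. It is therefore a torsion module
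of dimension less than $\dim V+r$.

The module $\D/\K$ is torsion-free because $\OO$ is a domain. So its non-zero
submodules remain non-zero on $V^\circ$. They have dimension $\dim V+r$, since the
graded module of $\pi^*\D_Y$ is the structure sheaf of a vector bundle of rank $r$
on $V^\circ$. This proves 2.
\end{proof}

\begin{lemma}\label{slice}
Let $v\in V$ have a closed orbit, with stabilizer $H$ and slice representation
$N$. Then $M(V)$ is torsion-free near $v$ if and only if $M(N)$ is torsion-free.
\end{lemma}

\begin{proof}
The map $G\times^HN\to V$, $(g,n)\mapsto g(v+n)$, is \'etale near the zero section
\cite{Luna}. So $G\times N\to V$ is smooth near $G\times\{0\}$. There, the inverse
image of $M(V)$ is the quotient of $\D_{G\times N}$ by the vector fields of the
action of $G\times H$, which is $\OO_G\boxtimes M(N)$. Smooth inverse images
preserve and detect torsion. Finally, the torsion submodule of $M(N)$ has conical
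support, so it vanishes if it vanishes near $0$.
\end{proof}

For $\xi\in\g$ let $\xi_V$ be the vector field whose value at $z$ is $\xi z$.

\begin{lemma}\label{leading}
Let $\chi$ be a character of $\g$, and let $v\neq0$ be an element of a $\D$-module
with $\xi_Vv=-\chi(\xi)v$ for all $\xi\in\g$. Let $Y$ be an irreducible component
of the support of $\D v$. Then $Y$ is $G$-stable. For $y$ in a dense $G$-stable
open subset of $Y$, the stabilizer $\g_y$ has an eigenvector of character $\chi$
in $\det N_y\otimes\Sym N_y$, where $N_y=V/T_yY$.
\end{lemma}

\begin{proof}
The support is defined by the annihilator of $v$ in $\OO$, which is stable under
$\g$. Hence $Y$ is $G$-stable.

Localize $\D v$ at the generic point of $Y$, and let $t_1,\dots,t_m$ be equations
of $Y$ which are part of a system of \'etale coordinates. By Kashiwara's
equivalence the localized module is $\CC[\pa_t]\otimes F_0$, where $F_0$ is the
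$\CC(Y)$-vector space of elements killed by the $t_i$. Filter it by the degree in
$\pa_t$. The graded module is $\Sym N\otimes_{\CC(Y)}F_0$, where $N$ is the
generic fibre of the normal bundle.

A vector field $\eta$ which vanishes on $Y$ preserves the filtration and has a
linear part $\eta_N\in\End N$. We have $t_k\pa_l=-\delta_{kl}$ on $F_0$ and
$[t_k\pa_l,\pa_i]=-\delta_{ki}\pa_l$. So $\eta$ acts on the graded module as
$-\eta_N$ acts on $\det N\otimes\Sym N$, tensored with the identity of $F_0$.

Apply this to the fields $\eta=\sum f_i\,\xi_{i,V}$ which vanish on $Y$. They
satisfy $\eta v=-\sum f_i\chi(\xi_i)v$. The leading term of $v$ therefore gives an
eigenvector of character $\chi$ in $\det N\otimes\Sym N$ for the stabilizer of the
generic point in $\g\otimes\CC(Y)$. We specialize it to a general point of $Y$.
The set of points at which the conclusion holds is $G$-stable.
\end{proof}

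\section{Semi-invariant systems on rectangular matrices}

\num\label{coords} Let $X=\Mat_{q\times n}$, with coordinates $z_{i\alpha}$ and
derivatives $\pa_{i\alpha}$. The vector fields of the action of $\GL_q$ are
spanned by
$$L_{ij}=\sum_{\alpha=1}^n z_{i\alpha}\pa_{j\alpha}\qquad(1\le i,j\le q).$$
An element of a $\D(X)$-module \emph{has weight} $\lambda$ if it is killed by all
the $L_{ij}+\lambda\delta_{ij}$. Note that
\begin{equation}\label{transp}
L_{ij}+n\delta_{ij}=\sum_\alpha\pa_{j\alpha}z_{i\alpha}=-(L_{ij})^t.
\end{equation}

Let $0\le k\le\min(q,n)$. Write $u$ for the first $k$ rows of $z$ and $z''$ for
the other rows. Let $X_k$ be the open set where the first $k$ columns of $u$ form
an invertible matrix $u_0$. The equation
$$z''=wu+(0\mid s),\qquad w\in\Mat_{(q-k)\times k},\quad
s\in\Mat_{(q-k)\times(n-k)},$$
defines coordinates $(u,w,s)$ on $X_k$. The matrices in $X_k$ have rank at least
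$k$, with equality exactly when $s=0$. For $a\le k<i,j$ we have
\begin{equation}\label{local}
L_{aj}=\pa_{w_{ja}},\qquad L_{ij}=\sum_{b\le k}w_{ib}\pa_{w_{jb}}+L^s_{ij},
\end{equation}
where the $L^s_{ij}$ are the operators $L$ for the matrix $s$. So an element of
weight $\lambda$ also has weight $\lambda$ with respect to $s$.

\begin{proposition}\label{rect}
Suppose that $q>n\ge1$.
\begin{enumerate}
\item[(a)] The $\pa_{i\alpha}$ belong to the left ideal generated by the
$L_{ij}$. The $z_{i\alpha}$ belong to the left ideal generated by the
$L_{ij}+n\delta_{ij}$.
\item[(b)] Let $F$ be generated by elements of an integral weight $\lambda\ge0$.
Then the support of every non-zero submodule of $F$ contains a matrix of rank at
least $n-\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two assertions of (a) are exchanged by the Fourier transform. So we only prove
the first, which we call (a) from now on.

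\emph{Step 1. Assume (a) for $(q,n)$, and let $F$ be generated by elements of an
integral weight $\lambda<n$. Then no non-zero element of $F$ is killed by all the
$z_{i\alpha}$.}

Let $\lie$ be the Lie algebra spanned by the operators (\ref{transp}). It acts
semisimply on $F$, since its adjoint action on $\D(X)$ is semisimple. Hence
$F=F^{\lie}\oplus\lie F$. By transposing (a) we get
$\pa_{i\alpha}F\subset\lie F$. Modulo $\sum\pa_{i\alpha}F$, the space $F$ is
spanned by the elements $fv$, with $f$ a monomial and $v$ of weight $\lambda$. The
operator $\sum_i(L_{ii}+n)\in\lie$ multiplies $fv$ by
$\deg f+q(n-\lambda)>0$. Thus $F=\lie F$ and $F^{\lie}=0$. By (\ref{transp}), an
element killed by the $z_{i\alpha}$ lies in $F^{\lie}$.

\emph{Step 2. Let $F$ be as in (b), let $k<n-\lambda$, and assume (a) for
$(q-k,n-k)$. Then $k$ is not the largest rank of a matrix in the support of a
submodule $T$ of $F$.}

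Otherwise, after permuting rows and columns, $T|_{X_k}$ is non-zero and supported
on $s=0$. It then contains a non-zero element killed by the entries of $s$. Over
the Weyl algebra of $s$, the module $F|_{X_k}$ is generated by the elements $Pv$,
where $v$ has weight $\lambda$ and $P$ is an operator in $(u,w)$. By
\ref{coords}, these have weight $\lambda<n-k$ with respect to $s$. This
contradicts step 1.

\emph{Step 3.} We prove (a) by induction on $n$. Let
$F=\D(X)/\sum\D(X)L_{ij}$, and let $T$ be the kernel of the surjection
$F\to\CC[X]$. The matrices of rank $n$ form an open orbit of $\GL_q$. On this
orbit the $L_{ij}$ generate all vector fields, so $T$ vanishes there. By step 2
and the induction hypothesis, $T$ is supported at the origin. (If $n=1$ no
hypothesis is needed.)

So $T$ is a finite sum of copies of the Dirac module $B$. The group
$\Ext^1_{\D(X)}(\CC[X],B)$ is the first de Rham cohomology group of $B$, and it
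vanishes because $\dim X\ge2$. Hence $T$ is a direct summand of $F$, and it is
generated by an element of weight $0$. But the Euler field $\sum L_{ii}$ has only
negative eigenvalues on $B$. Therefore $T=0$, which is (a). Now (b) follows from
step 2.
\end{proof}

\begin{remark}
An induction which uses a local product structure to confine a kernel to the
origin, as in step 3, appears for other annihilators in \cite{LS96} and in
\cite[\S 5]{CN}. Proposition \ref{rect} is akin to the semisimplicity of the
category of $\GL_q\times\GL_n$-equivariant $\D$-modules for $q\ne n$ (see
\cite{LW}). Our modules are equivariant for $\GL_q$ only, and need not be
holonomic.
\end{remark}

\num\label{Phi} Now let $q$ and $n$ be arbitrary. Let
$U\subset\Mat_{k\times n}$ be the set of matrices of rank $k$, and let
$\Omega=\{z\in X\mid u\in U\}$. The map
$$\iota:U\times\Mat_{(q-k)\times k}\longrightarrow\Omega,\qquad
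(u,w)\mapsto(u,\ z''=wu),$$
is a closed embedding. For a coherent $\D_U$-module $N$ we put
$$\Phi(N)=\iota_+(N\boxtimes\CC[w]).$$
The functor $\Phi$ is exact, and it raises dimensions by $(q-k)n$. Since $\CC[w]$
is a simple module over its Weyl algebra, Kashiwara's equivalence shows that
$\Phi$ identifies the submodules of $N$ with those of $\Phi(N)$.

We compute $\iota_+$ through the graph of $\iota$. For a section $m$ of $N[w]$ we
thus have a section of $\Phi(N)$
$$[m]=\int m\,\delta(z''-wu)\,dw.$$
The integral sign denotes the class modulo total derivatives in $w$. On $X_k$ we
have $\Phi(N)=N\boxtimes\CC[w]\boxtimes B$, with $B$ the Dirac module in $s$. For
$m\in N$, the section $[m]$ corresponds to
$(\det u_0)^{k-q}m\otimes1\otimes\delta(s)$.

\begin{lemma}\label{formulas}
Put $\lambda=n-k$ and $c=n-q$. For $m\in N$ and $a,b\le k<i,j$ we have
\begin{align*}
L_{aj}[m]&=0,&
(L_{ab}+\lambda\delta_{ab})[m]&=[(L_{ab}+c\delta_{ab})m],\\
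(L_{ij}+\lambda\delta_{ij})[m]&=0,&
L_{ia}[m]&=\sum_{b\le k}[w_{ib}(L_{ba}+c\delta_{ab})m].
\end{align*}
\end{lemma}

\begin{proof}
On $X_k$ the section $[m]$ is killed by $s$ and $\pa_w$. So (\ref{local}) and
(\ref{transp}) give the two formulas on the left. The sets obtained from $X_k$ by
permuting columns cover $\Omega$.

For the formulas on the right, we have
$L_{ab}\,\delta(z''-wu)=\sum_{j>k}w_{jb}\pa_{w_{ja}}\delta(z''-wu)$. Integration
by parts gives, for $f\in\CC[w]$,
$$L_{ab}[fm]=[fL_{ab}m]-\sum_{j>k}[\pa_{w_{ja}}(w_{jb}f)\,m].$$
Taking $f=1$ proves the first one, because $\lambda-(q-k)=c$. Finally,
\begin{align*}
L_{ia}[m]&=\sum_\alpha\pa_{a\alpha}z_{i\alpha}[m]
=\sum_{b\le k}(L_{ba}+n\delta_{ab})[w_{ib}m]\\
&=\sum_{b\le k}[w_{ib}L_{ba}m]+(n-q)[w_{ia}m],
\end{align*}
since $\sum_{j,b}\pa_{w_{jb}}(w_{ja}w_{ib})=(q-k)w_{ia}+kw_{ia}$.
\end{proof}

\section{The systems attached to square pencils are pure}

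\num\label{fourier} For $1\le p\le q$, let
$V_{p,q}=\Mat_{q\times p}\oplus\Mat_{p\times q}$. The group
$\GL_q\times\GL_p$ acts by $(g,h)(x,y)=(gxh^{-1},hyg^{-1})$. This is the isotropy
representation for the involution of signature $(p,q)$, and its rank is $p$. The
space $\tau(\g)$ is spanned by
$$\sum_{a\le p}(x_{ia}\pa_{x_{ja}}-y_{aj}\pa_{y_{ai}}),\qquad
\sum_{i\le q}(x_{ia}\pa_{x_{ib}}-y_{bi}\pa_{y_{ai}}).$$
Make the Fourier transform $x'_{ia}=\pa_{y_{ai}}$, $\pa_{x'_{ia}}=-y_{ai}$. Then
$\D$ becomes the Weyl algebra of the $q\times2p$ matrices $z=(x\mid x')$, and
these generators become
\begin{equation}\label{gens}
L_{ij}+p\delta_{ij},\qquad R_{ab}+q\delta_{ab},\qquad\text{where }
R_{ab}=\sum_{i\le q}(x_{ia}\pa_{x_{ib}}+x'_{ia}\pa_{x'_{ib}}).
\end{equation}

In the rest of this section $q=p$, $X=\Mat_{p\times2p}$ and
$G=\GL_p\times\GL_p$. We regard a point of $X$ as a pencil $(x,x')$, and $G$ acts
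by $(gxh^{-1},gx'h^{-1})$.

\begin{definition}
For $c\in\mathbb Z$, let $\lie_c$ be the span of the $L_{ab}+c\delta_{ab}$ and the
$R_{ab}+c\delta_{ab}$, and let $M_c=\D/\D\lie_c$.
\end{definition}

The singular pencils form the set $Z$ of common zeros of the polynomials
$$\sigma_l=\det(x+lx'),\qquad l=0,\dots,p.$$
The next lemma is a weight estimate on the unstable locus, of the kind used by
McGerty and Nevins \cite{MN}.

\begin{lemma}\label{singular}
If $c\le p$, then $M_c$ has no non-zero quotient supported on $Z$.
\end{lemma}

\begin{proof}
We use Kronecker's classification of pencils \cite[\S3.2]{Rin}. A point $y\in Z$
is a representation of the Kronecker quiver, and it decomposes as $P\oplus Q$.
Here $P$ is the sum of the indecomposable summands whose dimension vector (source,
target) has the form $(m,m+1)$. We have $P\ne0$ and $\Ext^1(P,Q)=0$. Write
$(a,a+k)$ for the dimension vector of $P$, so that $k\ge1$.

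Let $\beta$ be the one-parameter subgroup of $G$ which acts by $t$ on $P$ and
trivially on $Q$. Its conjugacy class depends only on $(a,k)$. It defines
gradings
$$X=X^{-1}\oplus X^0\oplus X^1,\qquad \g=\g^{-1}\oplus\g^0\oplus\g^1,$$
with $y\in X^0$. The vanishing of $\Ext^1(P,Q)$ means that $\g^{-1}y=X^{-1}$.
Moreover
$$\dim X^1-\dim\g^1=2(p-a)(a+k)-(p-a)a-(p-a-k)(a+k)=k(p+k).$$

Suppose that $M_c$ has a non-zero quotient supported on $Z$, and let $Y$ be a
component of its support. There are only finitely many pairs $(a,k)$. So there are
a subgroup $\beta$ as above and an irreducible locally closed set
$Y_0\subset Y\cap X^0$ such that $GY_0$ is dense in $Y$ and $\g^{-1}y=X^{-1}$ on
$Y_0$. By generic smoothness, a general $y\in Y_0$ satisfies
$$T_yY=\g y+T_yY_0.$$
Hence $\beta$ has only the weights $0$ and $1$ on $N_y$, and the weight $1$ has
multiplicity at least $k(p+k)$. All its weights on $\det N_y\otimes\Sym N_y$ are
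therefore at least $k(p+k)$.

Lemma \ref{leading} applies with $\chi$ the differential of
$(\det g/\det h)^c$, whose weight on $\beta$ is $ck$. So $c\ge p+k>p$.
\end{proof}

\begin{theorem}\label{pure}
For every integer $c$, the module $M_c$ is pure of dimension $2p^2+p$.
\end{theorem}

\begin{proof}
In the coordinates $(x,y)$, the generators of $\lie_c$ differ from those of
$\tau(\g)$ by constants. So $d(M_c)\le 2p^2+p$, by lemma \ref{equiv}. Both the
transposition and the Fourier transform in all the entries of $z$ take $\lie_c$ to
$\lie_{2p-c}$. By the second, we may assume that $c\ge p$.

On the open set $\sigma_0\neq0$, conjugation by a power of $\sigma_0$ takes
$\lie_c$ to $\lie_0$. In the coordinates $(x,x^{-1}x')$ we then find
$$M_c[\sigma_0^{-1}]\simeq\OO_{\GL_p}\boxtimes M(\gl_p),$$
where $\gl_p$ is the adjoint representation. This representation has [LS], by the
main theorem of \cite{LS96}. By lemma \ref{equiv}, $M_c[\sigma_0^{-1}]$ is
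torsion-free and pure of dimension $2p^2+p$. The substitution $x\mapsto x+lx'$
gives the same for $M_c[\sigma_l^{-1}]$. It remains to prove that the map
\begin{equation}\label{loc}
M_c\longrightarrow\bigoplus_lM_c[\sigma_l^{-1}]
\end{equation}
is injective. We use maps which shift the parameter $c$, as in \cite{GGS}.

Fix $N\geq1$. The quotient of $\D$ by $\D\lie_{2p-c}+\sum_l\D\sigma_l^N$ is
supported on $Z$, and so it vanishes by lemma \ref{singular}. Thus
$$1=\sum_lb_l\sigma_l^N+e,\qquad b_l\in\D,\quad e\in\D\lie_{2p-c}.$$
Projecting onto the invariants of $G$, we may assume that $e$ and all the
$b_l\sigma_l^N$ are invariant. Then $e^t$ is an invariant element of $\lie_c\D$.
Left multiplication by $\lie_c$ on $M_c$ is induced by the adjoint action, and
hence is semisimple. The class of $e^t$ lies in
$M_c^{\lie_c}\cap\lie_cM_c=0$. We conclude that
\begin{equation}\label{unit}
1-\sum_l\sigma_l^Nb_l^t\in\D\lie_c.
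\end{equation}
By semi-invariance, we also have
$$\lie_c\,\sigma_l^N=\sigma_l^N\,\lie_{c+N},\qquad
\lie_{c+N}\,b_l^t=b_l^t\,\lie_c.$$

Let $P\in\D$ represent an element of the kernel of (\ref{loc}). For each $l$ write
$P=\sum_jQ_{lj}\xi_j$, with $Q_{lj}\in\D[\sigma_l^{-1}]$ and $\xi_j\in\lie_c$.
Take $N$ so large that all the $Q_{lj}\sigma_l^N$ belong to $\D$. Then
$P\sigma_l^N\in\D\lie_{c+N}$, and so $P\sigma_l^Nb_l^t\in\D\lie_c$. Multiplying
(\ref{unit}) on the left by $P$ gives $P\in\D\lie_c$.
\end{proof}

\section{The annihilator of the invariants in type A}

\begin{proposition}\label{noD}
Suppose that $q>p$. For $V_{p,q}$, the minors of size $p+1$ of the matrix of
commuting operators $z=(x\mid x')$ belong to $\K$. Property [D] does not hold.
\end{proposition}

\begin{proof}
By the first fundamental theorem for $\GL_q$, every invariant has the form
$\varphi(yx)$, with $\varphi$ a polynomial in a $p\times p$ matrix $t$. The
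substitution $t=yx$ maps $\CC[x,t]$ to $\OO$, and it transforms the operator
$\sum_bx_{ib}\pa_{t_{ab}}$ into $x'_{ia}=\pa_{y_{ai}}$. So on $\CC[x,t]$ the
matrix $z$ is represented by the product of $x$ and a $p\times2p$ matrix, all of
whose entries commute. Its minors of size $p+1$ are zero.

A minor which uses the $p$ columns of $x$ and one column of $x'$ is a vector
field. At a general point of $y=0$ it is not tangent to that subspace. But all the
elements of $\OO\tau(\g)$ are tangent to $y=0$.
\end{proof}

\begin{theorem}\label{main}
Let $1\le p\le q$. The representation $V_{p,q}$ has property [LS] if and only if
$q=p$ or $q>2p$.
\end{theorem}

\begin{proof}
Let $I$ be the left ideal generated by the operators (\ref{gens}), and let
$M=\D/I$, regarded as a module on $X=\Mat_{q\times2p}$. By lemma \ref{equiv}, [LS]
holds if and only if $M$ has no non-zero submodule of dimension less than
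$2pq+p$. If $q=p$, then $M=M_p$ and theorem \ref{pure} applies.

\smallskip
\emph{The case $q>2p$.} We use \ref{Phi} with $n=2p$ and $k=p$, so that
$\lambda=p$ and $c=2p-q$. We claim that
\begin{equation}\label{iso}
M|_\Omega\simeq\Phi(M_c|_U).
\end{equation}

Consider the map $\psi:\D_\Omega\to\Phi(\D_U)$ given by $P\mapsto P[1]$. By
\ref{Phi}, it is surjective on $X_p$, and its kernel there is generated by the
entries of $\pa_w$ and of $s$. By (\ref{local}), the ideal $I$ contains on $X_p$
the entries of $\pa_w$ and the operators $L^s_{ij}+p\delta_{ij}$. The matrix $s$
has size $(q-p)\times p$, and $q-p>p$. So proposition \ref{rect}(a) shows that $I$
contains the entries of $s$ as well.

This argument only involves the $L_{ij}$, so it is valid after any permutation of
the columns. Hence $\psi$ is surjective and $\ker\psi\subset I$ on all of
$\Omega$. Therefore $M|_\Omega=\Phi(\D_U)/\psi(I)$.

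The matrix $z''-wu$ transforms under $\GL_p$ as $z''$ does. It follows that
$$R_{ab}\,\delta(z''-wu)=-2(q-p)\delta_{ab}\,\delta(z''-wu),$$
and so
$$(R_{ab}+q\delta_{ab})[1]=[R^u_{ab}+c\delta_{ab}],$$
where the $R^u_{ab}$ are the operators $R$ for the pencil $u$. Together with lemma
\ref{formulas}, this shows that $\psi(I)=\Phi(\D_U\lie_c)$. As $\Phi$ is exact, we
obtain (\ref{iso}).

By theorem \ref{pure} and (\ref{iso}), $M|_\Omega$ is pure of dimension
$$2p^2+p+2p(q-p)=2pq+p.$$
Let $T$ be a non-zero submodule of $M$. The generator of $M$ has weight $p$. By
proposition \ref{rect}(b), the support of $T$ contains a matrix of rank at least
$p$. Permutations of the rows preserve $I$, so we may assume that this matrix is
in $\Omega$. Then $T|_\Omega\ne0$ and $d(T)\ge2pq+p$. Thus [LS] holds.

\smallskip
\emph{The case $q=2p$.} The matrix $z$ is square, and $\det z\in\K$ by proposition
\ref{noD}. The rational function $(\det z)^{-p}$ on $X$ is killed by the operators
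(\ref{gens}), but not by $\det z$. So $\det z\notin I$, and [LS] fails.

\smallskip
\emph{The case $p<q<2p$.} Put $k=q-p$. Let $x$ and $y$ be zero outside their upper
left blocks of size $p-k$. Take these blocks diagonal and invertible, with a
product whose eigenvalues are distinct. The point $(x,y)$ is a semisimple
representation of the cyclic quiver with two vertices, so its orbit is closed. Its
stabilizer is $(\CC^*)^{p-k}\times\GL_{2k}\times\GL_k$. The slice representation
is the sum of $V_{k,2k}$ and a trivial representation $\CC^{p-k}$, and the torus
acts trivially on it.

By the previous case and lemma \ref{equiv}, $M(V_{k,2k})$ has torsion. By lemma
\ref{slice}, so does $M(V_{p,q})$, and [LS] fails.
\end{proof}

\begin{corollary}\label{typeA}
The isotropy representation of an involution of $\fsl_n$ has [LS] if and only if
the involution is not of signature $(p,q)$ with $p<q\le2p$.
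\end{corollary}

\begin{proof}
Theorem \ref{main} covers the inner involutions. The pair
$(\fsl_n,\mathfrak{so}_n)$ is nice, so it has [LS] by \cite{LS99}.

For $(\fsl_{2m},\mathfrak{sp}_{2m})$ the result is a formal consequence of
\cite{BLNS}. That paper proves, for this pair and $m\ge2$, that the algebra
$A=\D^G/(\D\tau(\g))^G$ is isomorphic to a simple spherical Cherednik algebra. In
particular $A$ has no non-zero finite-dimensional quotient.

We argue by induction on $m$, the case $m=1$ being trivial. The slice at a
non-zero semisimple point is a product of isotropy representations of smaller
pairs of the same kind and of a trivial representation. By lemmas \ref{equiv} and
\ref{slice}, the torsion submodule $T$ of $M(V)$ is supported on the nilpotent
cone. This cone has finitely many orbits, so $T$ is holonomic and $\End_\D(T)$ has
finite dimension. The algebra $A$ acts on $M(V)$ by right multiplication, and it
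preserves $T$. Hence $T=0$.
\end{proof}

\section{Examples and questions}

By proposition \ref{noD} and theorem \ref{main}, the representations $V_{p,q}$
with $q>2p$ show that
$$\text{[LS]}\not\Rightarrow\text{[D]}.$$

\begin{example} (Signature $(1,3)$)
Put $\theta_{jk}=x_j\pa_{y_k}-x_k\pa_{y_j}$ and
$\tau_{ij}=x_i\pa_{x_j}-y_j\pa_{y_i}$. The vector field $\theta_{23}$ kills the
invariant $\sum x_iy_i$, and it is not in $\OO\tau(\g)$. However,
$$\theta_{23}=\theta_{23}\tau_{11}+\theta_{31}\tau_{21}+\theta_{12}\tau_{31}.$$
To check this, write $\tau_{i1}=x_i\pa_{x_1}-\pa_{y_i}y_1+\delta_{i1}$. The first
two terms contribute determinants with a repeated column.

In signature $(1,2)$ there is no identity of this kind. The proof of theorem
\ref{main} shows that there $\theta_{12}\notin\D\tau(\g)$.
\end{example}

\begin{example}\label{converse} (Property [D] without [LS])
Let $G=\SL_4$ act on $V=\Mat_{4\times5}$ by left multiplication. The invariants
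are freely generated by the five maximal minors, which define a map
$\pi:V\to\CC^5$. On the matrices of rank $4$, this map is a principal $G$-bundle.
There, a vector field in $\K$ is uniquely a combination of a basis of $\tau(\g)$
with regular coefficients. The complement has codimension $2$, so the coefficients
are polynomials. Thus [D] holds.

Every $P\in\D$ acts on the invariants by a unique formula
$P(\varphi\circ\pi)=\sum_\gamma f_\gamma\cdot(\pa^\gamma\varphi)\circ\pi$. The map
$P\mapsto\sum f_\gamma\eta^\gamma$ embeds $\D/\K$ in $\OO[\eta_1,\dots,\eta_5]$.
An operator of Bernstein degree $m$ goes to a polynomial of degree at most $4m$.
Hence $d(\D/\K)\le25$.

Now apply \ref{Phi} with $q=4$, $n=5$, $k=2$ and
$N=\D_U/\sum\D_U(L_{ab}+\delta_{ab})$. The group $\GL_2$ acts freely on $U$ with a
quotient of dimension $6$. So $d(N)=16$ and $d(\Phi(N))=26$. By lemma
\ref{formulas}, the generator $[1]$ of $\Phi(N)$ has weight $3$, and hence is
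killed by $\tau(\fsl_4)$. Therefore $d(M(V))\ge26$, and
$$\text{[D]}\not\Rightarrow\text{[LS]}.$$
\end{example}

\begin{problem}
Does [D] imply [LS] for the isotropy representations of all symmetric pairs? It
does for the involutions of $\fsl_n$, by proposition \ref{noD} and corollary
\ref{typeA}.
\end{problem}

\begin{problem}
For $p<q\le2p$, is $\K$ generated by $\tau(\g)$, the minors of proposition
\ref{noD}, and the minors obtained by exchanging the roles of $x$ and $y$?
\end{problem}

{\small
\begin{thebibliography}{99}

\bibitem{BLNS} G.~Bellamy, T.~Levasseur, T.~Nevins and J.T.~Stafford.
Quantum Hamiltonian reduction for polar representations. arXiv:2109.11467.

\bibitem{Bj} J.-E.~Bj\"ork. {\em Analytic $\D$-modules and applications}. Kluwer,
Dordrecht, 1993.

\bibitem{CN} F.~Calder\'on-Moreno and L.~Narv\'aez-Macarro.
The module $\D f^s$ for locally quasi-homogeneous free divisors.
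{\em Compositio Math.}, 134 (2002), 59--74.

\bibitem{Dix} J.~Dixmier. Champs de vecteurs adjoints sur les groupes et
alg\`ebres de Lie semi-simples. {\em J. Reine Angew. Math.}, 309 (1979), 183--190.

\bibitem{GGS} V.~Ginzburg, I.~Gordon and J.T.~Stafford.
Differential operators and Cherednik algebras. {\em Selecta Math.}, 14 (2009),
629--666.

\bibitem{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki.
{\em $D$-modules, perverse sheaves, and representation theory}. Birkh\"auser,
Boston, 2008.

\bibitem{Kas} M.~Kashiwara. {\em $D$-modules and microlocal calculus}. A.M.S.,
Providence, 2003.

\bibitem{KR} B.~Kostant and S.~Rallis. Orbits and representations associated with
symmetric spaces. {\em Amer. J. Math.}, 93 (1971), 753--809.

\bibitem{LS96} T.~Levasseur and J.T.~Stafford. The kernel of an homomorphism of
Harish-Chandra. {\em Ann. Sci. \'Ecole Norm. Sup.}, 29 (1996), 385--397.

\bibitem{LS99} T.~Levasseur and J.T.~Stafford. Invariant differential operators on
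the tangent space of some symmetric spaces. {\em Ann. Inst. Fourier}, 49 (1999),
1711--1741.

\bibitem{LU} T.~Levasseur and R.~Ushirobira. Adjoint vector fields on the tangent
space of semisimple symmetric spaces. {\em J. Lie Theory}, 9 (1999), 293--304.

\bibitem{LW} A.C.~L\H{o}rincz and U.~Walther. On categories of equivariant
$\D$-modules. {\em Adv. Math.}, 351 (2019), 429--478.

\bibitem{Luna} D.~Luna. Slices \'etales. {\em M\'em. Soc. Math. France}, 33
(1973), 81--105.

\bibitem{MN} K.~McGerty and T.~Nevins. Compatibility of $t$-structures for quantum
symplectic resolutions. {\em Duke Math. J.}, 165 (2016), 2529--2585.

\bibitem{Pan} D.I.~Panyushev. Adjoint vector fields and differential operators on
representation spaces. {\em Bull. London Math. Soc.}, 40 (2008). arXiv:0808.2120.

\bibitem{PY} D.I.~Panyushev and O.~Yakimova. Symmetric pairs and associated
commuting varieties. {\em Math. Proc. Cambridge Philos. Soc.}, 143 (2007),
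307--321.

\bibitem{Rin} C.M.~Ringel. {\em Tame algebras and integral quadratic forms}.
Lecture Notes in Math., 1099. Springer, Berlin, 1984.

\end{thebibliography}}

\end{document}
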